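\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ide}{\operatorname{Id}}
\newcommand{\rT}{\mathrm{T}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Failure of Direct Finiteness for Compact Quantum Groups]{Twisted Wreath Products and the Failure of Direct Finiteness for Compact Quantum Groups}
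\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 16T20, 46L67, 18M05}
\keywords{Direct finiteness, compact quantum groups, cosemisimple Hopf algebras, Galois objects, cogroupoids, free wreath products}

\begin{document}

\begin{abstract}
We show that Kaplansky's theorem on the direct finiteness of complex group algebras fails for quantum groups: the Hopf $*$-algebra of a connected compact matrix quantum group can contain an isometry which is not unitary. Further, over every field of characteristic zero there is a finitely generated cosemisimple Hopf algebra which is not directly finite. The examples can be chosen monoidally equivalent to a quantum group of Kac type, or to a Noetherian one. They come from a wreath product construction for cogroupoids which places an arbitrary Galois object inside a corner of a Hopf algebra.
\end{abstract}
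\maketitle

\section{Introduction}

\subsection{Motivation and Background}

An algebra $R$ is \emph{directly finite} if $xy=1$ implies $yx=1$. It is \emph{weakly finite}, or stably finite, if all matrix algebras $M_n(R)$ are directly finite. Kaplansky proved that group algebras in characteristic zero are weakly finite \cite{Kap,Mon}. In positive characteristic, this holds for amenable and, more generally, sofic groups \cite{AOP,ES}, while counterexamples for general groups were recently announced in \cite{Op1,Op2}.

In quantum group theory, complex group algebras are replaced by the Hopf $*$-algebras $\cO(G)$ of compact quantum groups \cite{Wor,DK}, which serve as the group algebras of the dual discrete quantum groups. These Hopf algebras are cosemisimple and carry a faithful Haar state. If $G$ is of \emph{Kac type}, the Haar state is a trace and Kaplansky's argument applies. Outside of Kac type, the $C^*$-completions of $\cO(G)$ can contain non-unitary isometries, as they do for $SU_q(2)$. This does not decide the algebraic question. Indeed, $\cO(SU_q(2))$ is Noetherian and hence weakly finite.

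The same question arises in the structure theory of Hopf algebras, where weak finiteness is Skryabin's substitute for finite dimension. It implies injectivity of the antipode \cite{Sk1} and the Nichols--Zoeller freeness theorem \cite{NZ1} for Hopf modules over finite-dimensional coideal subalgebras \cite{Sk2}. Hopf algebras which are not weakly finite are known from constructions by generators and relations, see \cite{NZ2,Sk3}. To our knowledge, it has remained open whether this can happen for a cosemisimple Hopf algebra in characteristic zero, and in particular for a compact quantum group. We show that it can.

The source of our examples is a known phenomenon for \emph{Galois objects}. Monoidally equivalent quantum groups can have corresponding representations of different dimensions. The algebra linking them then admits an invertible rectangular matrix \cite{Bi1,BDV}. Such an algebra has no characters, so it is not a Hopf algebra. The task is to move it into a Hopf algebra without losing cosemisimplicity or positivity.

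There are precedents for Galois objects occurring inside of Hopf algebras. Quantum tori appear as direct factors in \cite{BG}, and quantum isomorphisms of two graphs are detected by the quantum automorphism group of their disjoint union \cite{LMR}, cf.\ also \cite{BCE}. The construction below is an abstract form of this disjoint union idea, combined with Bichon's free wreath product \cite{Bi2}. The examples just mentioned are of Kac type. We apply the idea to quantum groups with different dimension functions.

\subsection{Summary}

In Section \ref{wreath}, we extend the free and the ordinary wreath product from Hopf algebras to connected cogroupoids (Theorem \ref{freewreath} and Proposition \ref{ordinary}). This produces Hopf algebras in which the $N$ permuted factors are merely monoidally equivalent, rather than isomorphic. Their comodule categories are those of the usual wreath products, but they contain the linking Galois objects as non-unital subalgebras (Corollary \ref{corner}).

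The main results, proved in Section \ref{examples}, are:
\begin{itemize}
\item There is a connected compact matrix quantum group $G$ and an element $v\in\cO(G)$ with
$$v^*v=1,\qquad vv^*\neq 1.$$
Moreover, $G$ is monoidally equivalent to a quantum group of Kac type, see Theorem \ref{main}.
\item There is also such a quantum group, this time not connected, which is monoidally equivalent to one with a Noetherian Hopf algebra, see Theorem \ref{noetherian}.
\item Over every field of characteristic zero, there is a finitely generated cosemisimple Hopf algebra which is not directly finite, see Corollary \ref{anyfield}.
\end{itemize}
In particular, neither direct nor weak finiteness is determined by the monoidal category of comodules. Example \ref{hopfmodule} further shows that weak finiteness cannot be replaced by cosemisimplicity in Skryabin's freeness theorem.

Apart from the basic theory of cogroupoids, we use two published results: the non-vanishing of Bichon's Galois objects (Theorem \ref{bichon}) and, only for connectedness, the fusion rules of Lemeux and Tarrago (Theorem \ref{fusion}).

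\subsection{Setup}\label{setup}

Throughout, $\Bbbk$ is a field, and algebras are unital. A \emph{multiplicative} map of algebras is a linear map which preserves products but need not preserve the unit. Such maps are applied to matrices entry by entry. Two Hopf algebras are \emph{monoidally equivalent} if there is a $\Bbbk$-linear monoidal equivalence between their categories of right comodules. Cosemisimplicity is invariant under monoidal equivalence.

\begin{lemma}\label{embedding}
Let $\varphi\colon R\to T$ be an injective multiplicative map. If $T$ is directly finite, or weakly finite, then so is $R$.
\end{lemma}
\begin{proof}
Let $xy=1$ in $R$. Set $e=\varphi(1)$, $x'=\varphi(x)+1-e$, and $y'=\varphi(y)+1-e$. Then $x'y'=1$ and $1-y'x'=\varphi(1-yx)$. The same argument applies to $M_n(R)\to M_n(T)$.
\end{proof}

A \emph{cogroupoid} $\cC$ consists of a set of objects, an algebra $\cC(X,Y)$ for each pair of objects, algebra maps
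$$\Delta^Z\colon \cC(X,Y)\longrightarrow \cC(X,Z)\otimes\cC(Z,Y),\qquad \varepsilon\colon \cC(X,X)\longrightarrow\Bbbk,$$
and linear maps $S\colon \cC(X,Y)\to\cC(Y,X)$. The maps $\Delta^Z$ and $\varepsilon$ are coassociative and counital. For $a\in\cC(X,X)$ with $\Delta^Y(a)=a_{(1)}\otimes a_{(2)}$, it is further required that
\begin{equation}\label{antipode}
a_{(1)}S(a_{(2)})=\varepsilon(a)1\in\cC(X,Y),\qquad S(a_{(1)})a_{(2)}=\varepsilon(a)1\in\cC(Y,X).
\end{equation}
Each $\cC(X,X)$ is a Hopf algebra. We call $\cC$ \emph{connected} if all algebras $\cC(X,Y)$ are non-zero. The following facts can be found in \cite[Sections 1--2]{Bi3} and build on \cite{Ulb,Sch}.
\begin{enumerate}
\item[(C1)] The maps $S$ are anti-homomorphisms of algebras.
\item[(C2)] If $\cC$ is connected, then $\cC(X,Y)$ is a bi-Galois object, and the Hopf algebras $\cC(X,X)$ and $\cC(Y,Y)$ are monoidally equivalent via the cotensor product $V\mapsto V\square\,\cC(X,Y)$.
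\item[(C3)] Every left Galois object $A$ over a Hopf algebra $H$ is of the form $A=\cC(X,Y)$, with $H=\cC(X,X)$, for a connected cogroupoid $\cC$. For every right $H$-comodule $V$, multiplication gives an isomorphism of right $A$-modules $(V\square A)\otimes A\cong V\otimes A$.
\end{enumerate}

For $\Bbbk=\mC$, a \emph{CQG algebra} is a Hopf $*$-algebra spanned by the entries of finite-dimensional unitary corepresentations. These are exactly the Hopf $*$-algebras $\cO(G)$ of compact quantum groups, and they are cosemisimple \cite{DK}. The finitely generated ones correspond to compact \emph{matrix} quantum groups. Kac type means that $S^2=\ide$. Following \cite{Wan}, $G$ is \emph{connected} if $\mC1$ is the only finite-dimensional Hopf subalgebra of $\cO(G)$.

\section{Wreath Products of Cogroupoids}\label{wreath}

For this section, fix a connected cogroupoid $\cC$ over $\Bbbk$ and an integer $N\geq 2$. Bold letters such as $\bX=(X_1,\ldots,X_N)$ denote tuples of objects of $\cC$.

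\subsection{The Free Wreath Product}

\begin{definition}
Let $\cW(\bX,\bY)$ be the algebra generated by symbols $w_{ij}(a)$, for $1\leq i,j\leq N$ and $a\in\cC(X_i,Y_j)$, subject to the following relations.
\begin{enumerate}
\item[(W1)] Each map $w_{ij}\colon\cC(X_i,Y_j)\to\cW(\bX,\bY)$ is multiplicative.
\item[(W2)] The idempotents $p_{ij}:=w_{ij}(1)$ satisfy
$$p_{ij}p_{il}=0=p_{ji}p_{li}\quad (j\neq l),\qquad \sum_j p_{ij}=1=\sum_j p_{ji}.$$
\end{enumerate}
\end{definition}

Since $w_{ij}(a)=p_{ij}w_{ij}(a)p_{ij}$, these relations imply
\begin{equation}\label{orth}
w_{ij}(a)w_{il}(b)=0,\qquad w_{ji}(a)w_{li}(b)=0,\qquad\text{for } j\neq l.
\end{equation}

\begin{theorem}\label{freewreath}
The algebras $\cW(\bX,\bY)$ form a connected cogroupoid, with structure maps
\begin{align}
\Delta^{\bZ}(w_{ij}(a))&=\sum_{l}(w_{il}\otimes w_{lj})\Delta^{Z_l}(a),\label{coproduct}\\
\varepsilon(w_{ij}(a))&=\delta_{ij}\,\varepsilon(a),\qquad S(w_{ij}(a))=w_{ji}(S(a)).\label{counit}
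\end{align}
Moreover, all maps $w_{ij}$ are injective.
\end{theorem}
\begin{proof}
We first check that the structure maps are well-defined. Denote the right hand side of Equation (\ref{coproduct}) by $d_{ij}(a)$. In the product $d_{ij}(a)d_{ij}(b)$, the terms with different summation indices vanish by Equation (\ref{orth}). As each $\Delta^{Z_l}$ is an algebra map, $d_{ij}$ is multiplicative. The elements $q_{ij}:=d_{ij}(1)=\sum_l p_{il}\otimes p_{lj}$ satisfy
$$q_{ij}q_{im}=\sum_l p_{il}\otimes p_{lj}p_{lm}=0,\qquad q_{ji}q_{mi}=\sum_l p_{jl}p_{ml}\otimes p_{li}=0,$$
for $j\neq m$, and their row and column sums equal $1\otimes 1$. Hence $\Delta^{\bZ}$ extends to an algebra map. The scalars $\delta_{ij}\varepsilon(a)$ also satisfy (W1) and (W2). By (C1), the elements $w_{ji}(S(a))$ satisfy these relations in the opposite algebra of $\cW(\bY,\bX)$. Thus $S$ extends to an anti-homomorphism.

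Coassociativity and the counit axioms hold on generators because they hold in $\cC$. For the antipode axioms, let $a\in\cC(X_i,X_j)$ and write $\Delta^{Y_l}(a)=a^l_{(1)}\otimes a^l_{(2)}$. The two expressions in Equation (\ref{antipode}), evaluated on $w_{ij}(a)$, are
$$\sum_l w_{il}(a^l_{(1)})\,w_{jl}(S(a^l_{(2)})),\qquad \sum_l w_{li}(S(a^l_{(1)}))\,w_{lj}(a^l_{(2)}).$$
For $i\neq j$, both vanish by Equation (\ref{orth}). For $i=j$, they equal $\varepsilon(a)\sum_l p_{il}$ and $\varepsilon(a)\sum_l p_{li}$, respectively, and hence $\varepsilon(a)1$. As $S$ reverses products, the antipode axioms pass from generators to the whole algebra.

Finally, for each permutation $\pi\in S_N$ there is an algebra map
\begin{equation}\label{chi}
\chi_\pi\colon\cW(\bX,\bY)\longrightarrow\bigotimes_{i=1}^N\cC(X_i,Y_{\pi(i)}).
\end{equation}
It sends $w_{ij}(a)$ to $a$, placed in the $i$-th tensor factor, if $j=\pi(i)$, and to zero otherwise. All tensor factors are non-zero since $\cC$ is connected. Therefore $\cW(\bX,\bY)\neq0$, and $\chi_\pi w_{ij}$ is injective whenever $\pi(i)=j$.
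\end{proof}

\begin{example}[Constant tuples]\label{constant}
Let $\bX=(X,\ldots,X)$ and $H=\cC(X,X)$. Then $\cW(\bX,\bX)$ is the \emph{free wreath product} $H\wr_*S_N^+$ of \cite{Bi2}. The latter is generated by $N$ unital copies $\nu_i(H)$ of $H$ and idempotents $p_{ij}$ as in (W2), such that $p_{ij}$ commutes with $\nu_i(H)$. Mutually inverse isomorphisms are given by
$$\nu_i(a)=\sum_j w_{ij}(a),\qquad w_{ij}(a)=\nu_i(a)p_{ij}.$$
Under these, Equation (\ref{coproduct}) becomes the coproduct of \cite{Bi2}. For a general tuple $\bX$, we refer to $\cW(\bX,\bX)$ as a \emph{twisted} free wreath product.
\end{example}

\subsection{The Ordinary Wreath Product}

Denote by $\cV(\bX,\bY)$ the quotient of $\cW(\bX,\bY)$ by the relations
\begin{enumerate}
\item[(W3)] $w_{ij}(a)w_{lm}(b)=w_{lm}(b)w_{ij}(a)$, whenever $i\neq l$ and $j\neq m$.
\end{enumerate}

\begin{proposition}\label{ordinary}
The algebras $\cV(\bX,\bY)$ form a connected cogroupoid under Equations (\ref{coproduct})--(\ref{counit}), and the maps $\chi_\pi$ induce an isomorphism of algebras
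$$\cV(\bX,\bY)\cong\prod_{\pi\in S_N}\ \bigotimes_{i=1}^N\cC(X_i,Y_{\pi(i)}).$$
In particular, the maps $w_{ij}$ remain injective.
\end{proposition}
\begin{proof}
The maps $\varepsilon$, $S$, and $\chi_\pi$ clearly respect (W3). For $i\neq l$ and $j\neq m$, we have
$$d_{ij}(a)d_{lm}(b)=\sum_{r,s}w_{ir}(a^r_{(1)})w_{ls}(b^s_{(1)})\otimes w_{rj}(a^r_{(2)})w_{sm}(b^s_{(2)}).$$
The terms with $r=s$ vanish by Equation (\ref{orth}), and they also do so in $d_{lm}(b)d_{ij}(a)$. For $r\neq s$, (W3) applies in both tensor factors. Hence $\Delta^{\bZ}$ respects (W3).

By (W1), (W3), and Equation (\ref{orth}), the $p_{ij}$ are central in $\cV(\bX,\bY)$. Expanding the product $1=\prod_i\sum_jp_{ij}$ writes $1$ as the sum of the orthogonal central idempotents $p_\pi=\prod_ip_{i\pi(i)}$, for $\pi\in S_N$. The algebra $p_\pi\cV(\bX,\bY)$ is generated by commuting unital images of the algebras $\cC(X_i,Y_{\pi(i)})$, so it is a quotient of their tensor product. The quotient map followed by $\chi_\pi$ is the identity. Hence both maps are isomorphisms.
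\end{proof}

For a constant tuple as in Example \ref{constant}, we write $H\wr S_N:=\cV(\bX,\bX)$. If $H$ is the coordinate ring of an algebraic group $G$, this is the coordinate ring of $G^N\rtimes S_N$.

\subsection{Galois Objects as Corners}

\begin{corollary}\label{corner}
Let $A$ be a left Galois object over a Hopf algebra $H$, and let $N\geq2$.
\begin{enumerate}
\item[(i)] Each of $H\wr_*S_N^+$ and $H\wr S_N$ is monoidally equivalent to a Hopf algebra $K$ which admits an injective multiplicative map $A\to K$.
\item[(ii)] If $\dim(V\square A)\neq\dim V$ for some finite-dimensional $H$-comodule $V$, then these Hopf algebras $K$ are not weakly finite.
\end{enumerate}
\end{corollary}
\begin{proof}
Write $H=\cC(X,X)$ and $A=\cC(X,Y)$ as in (C3), and set $\bX=(X,Y,X,\ldots,X)$. Let $K$ be $\cW(\bX,\bX)$, respectively $\cV(\bX,\bX)$. By (C2), it is monoidally equivalent to the Hopf algebra of the constant tuple $(X,\ldots,X)$. The required map is $w_{12}$.

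In the situation of (ii), (C3) shows that $V\square A$ is finite-dimensional and that $A^m\cong A^n$ as right $A$-modules for some $m<n$. Then $A^m$ is isomorphic to a proper direct summand of itself, so $M_m(A)$ is not directly finite. Now apply Lemma \ref{embedding}.
\end{proof}

\section{Quantum Groups That Are Not Directly Finite}\label{examples}

We now apply the previous section to the quantum groups of bilinear forms. The ground field is $\mC$, except in Corollary \ref{anyfield}.

\subsection{A Rectangular Unitary}

For invertible matrices $E$ and $F$ of sizes $m$ and $n$, let $\cB(E,F)$ be the algebra generated by the entries of an $m\times n$ matrix $u$, with relations
\begin{equation}\label{bilinear}
(F^{-1}u^{\rT}E)\,u=I_n,\qquad u\,(F^{-1}u^{\rT}E)=I_m.
\end{equation}
These algebras form a cogroupoid, with
$$\Delta(u_{ab})=\sum_cu_{ac}\otimes u_{cb},\qquad \varepsilon(u_{ab})=\delta_{ab},\qquad S(u)=E^{-1}u^{\rT}F.$$

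\begin{theorem}[Bichon, {\cite{Bi1}, \cite[Section 3]{Bi3}}]\label{bichon}
If $m,n\geq2$ and $\tr(E^{-1}E^{\rT})=\tr(F^{-1}F^{\rT})$, then $\cB(E,F)\neq0$.
\end{theorem}

Let $t=(1+\sqrt5)/2$, so that $t^2+t^{-2}=3$, and consider the matrices
$$E_3=I_3,\qquad E_2=\begin{pmatrix}0&t^{-1}\\t&0\end{pmatrix}.$$
Both are real, square to the identity, and satisfy $\tr(E^{-1}E^{\rT})=3$. For $E,F\in\{E_2,E_3\}$, we define an antilinear anti-automorphism of the free algebra on the $u_{ab}$ by
$$u_{ab}^*:=(E^{\rT}uF^{\rT})_{ab}.$$
It is involutive since $E^2$ and $F^2$ are identity matrices. The conjugate transpose of $u$ is then $u^*=F^{-1}u^{\rT}E$, so Equation (\ref{bilinear}) reads
\begin{equation}\label{unitary}
u^*u=I_n,\qquad uu^*=I_m.
\end{equation}
The entries of these relations are permuted by $*$. Hence $\cB(E,F)$ is a $*$-algebra. Using again that the matrices square to the identity, $\Delta$ and $\varepsilon$ are $*$-homomorphisms. These are the linking algebras of \cite{BDV}. The diagonal ones are
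$$\cB(E_3,E_3)=\cO(O_3^+),\qquad \cB(E_2,E_2)=\cO(SU_q(2)),\quad q=-t^{-2}.$$

The next computation turns the rectangular unitary into square isometries.

\begin{lemma}\label{cuntz}
Let $A=\cB(E_3,E_2)$. There are $s_1,s_2\in M_2(A)$ with
$$s_i^*s_j=\delta_{ij}I_2,\qquad s_1s_1^*+s_2s_2^*=I_2.$$
\end{lemma}
\begin{proof}
Write the $2\times3$ matrix $u^*$ as $(s\mid c)$, where $s\in M_2(A)$ and $c$ is a column. Equation (\ref{unitary}) gives
$$s^*s=I_2,\qquad s^*c=0,\qquad c^*c=1,\qquad ss^*+cc^*=I_2.$$
Set $s_1=s^2$ and $s_2=(c\mid sc)$. The first three identities give $s_i^*s_j=\delta_{ij}I_2$. The last one gives
\begin{equation*}
s_1s_1^*+s_2s_2^*=s(ss^*+cc^*)s^*+cc^*=I_2.\qedhere
\end{equation*}
\end{proof}

\subsection{The Compact Quantum Groups}

To obtain an isometry in the Hopf algebra itself, rather than in a matrix algebra over it, we add a finite group. Let $\Gamma$ be the non-abelian group of order six, so that $\mC\Gamma\cong\mC\times\mC\times M_2(\mC)$ as $*$-algebras. Define a cogroupoid $\cC$ with objects $E_2,E_3$ by
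$$\cC(E,F):=\cB(E,F)\otimes\mC\Gamma,$$
where each $g\in\Gamma$ is unitary and grouplike. It is connected by Theorem \ref{bichon}. From now on, $\cW$ and $\cV$ refer to this cogroupoid.

\begin{lemma}\label{cqg}
For every tuple $\bE$ of objects of $\cC$, the Hopf algebras $\cW(\bE,\bE)$ and $\cV(\bE,\bE)$ are finitely generated CQG algebras.
\end{lemma}
\begin{proof}
Relations (W1)--(W3) are stable under $w_{ij}(a)^*:=w_{ij}(a^*)$, and $\Delta$ is a $*$-homomorphism by Equation (\ref{coproduct}). Let $u^{ij}$ be the generating matrix of $\cB(E,F)$, where $E$ and $F$ are the $i$-th and $j$-th entries of $\bE$. Consider the block matrices
\begin{equation}\label{blocks}
U=\bigl(w_{ij}(u^{ij})\bigr)_{i,j},\qquad U_g=\bigl(w_{ij}(g)\bigr)_{i,j}\quad(g\in\Gamma).
\end{equation}
They are corepresentations by Equations (\ref{coproduct})--(\ref{counit}). By Equations (\ref{orth}) and (\ref{unitary}), the $(j,l)$ block of $U^*U$ is
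$$\sum_iw_{ij}\bigl((u^{ij})^*\bigr)w_{il}(u^{il})=\delta_{jl}\sum_ip_{ij}I=\delta_{jl}I.$$
In the same way, $UU^*=I$ and each $U_g$ is unitary. The finitely many entries of $U$ and of the $U_g$ generate the Hopf algebra as an algebra. Products of these entries are entries of tensor products of unitary corepresentations, which are again unitary.
\end{proof}

\begin{lemma}\label{isometry}
Assume that $\bE$ starts with $E_3,E_2$, and let $K$ be $\cW(\bE,\bE)$ or $\cV(\bE,\bE)$. Then there is a non-zero projection $e\in K$, and there are $v_1,v_2\in eKe$, such that
$$v_i^*v_j=\delta_{ij}e,\qquad v_1v_1^*+v_2v_2^*=e.$$
The element $v=v_1+1-e$ satisfies $v^*v=1$ and $vv^*\neq1$.
\end{lemma}
\begin{proof}
With $A=\cB(E_3,E_2)\neq0$, consider the composite
$$\varphi\colon M_2(A)=A\otimes M_2(\mC)\longrightarrow A\otimes\mC\Gamma\xrightarrow{\;w_{12}\;}K.$$
It is multiplicative and commutes with $*$. It is injective by Theorem \ref{freewreath} and Proposition \ref{ordinary}. Set $e=\varphi(I_2)$ and $v_i=\varphi(s_i)$, with $s_i$ from Lemma \ref{cuntz}. Then $v^*v=1$ and $1-vv^*=v_2v_2^*$. The latter is non-zero since $v_2^*(v_2v_2^*)v_2=e$.
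\end{proof}

Connectedness will follow from a part of the known fusion rules of free wreath products.

\begin{theorem}[Lemeux--Tarrago, \cite{LT}]\label{fusion}
Let $H$ be a finitely generated CQG algebra of Kac type, and let $N\geq4$. The simple comodules of $H\wr_*S_N^+$ are, up to isomorphism, labelled bijectively by the words $x$ in the alphabet of simple $H$-comodules. Denoting them by $\omega(x)$, the empty word gives the trivial comodule, and $\omega(xy)$ is a summand of $\omega(x)\otimes\omega(y)$.
\end{theorem}

We can now prove the main result.

\begin{theorem}\label{main}
Let $N\geq4$ and $\bE=(E_3,E_2,E_3,\ldots,E_3)$. Then $\cW(\bE,\bE)=\cO(G)$ for a compact matrix quantum group $G$ with the following properties.
\begin{enumerate}
\item[(i)] $\cO(G)$ contains an isometry which is not unitary, so it is not directly finite.
\item[(ii)] $\cO(G)$ is monoidally equivalent to the CQG algebra $(\cO(O_3^+)\otimes\mC\Gamma)\wr_*S_N^+$, which is of Kac type.
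\item[(iii)] $G$ is connected.
\end{enumerate}
\end{theorem}
\begin{proof}
The existence of $G$ is Lemma \ref{cqg}, and (i) is Lemma \ref{isometry}.

By Theorem \ref{freewreath} and (C2), $\cO(G)$ is monoidally equivalent to the Hopf algebra of the constant tuple $(E_3,\ldots,E_3)$. By Example \ref{constant}, this is $H\wr_*S_N^+$ for $H=\cO(O_3^+)\otimes\mC\Gamma$. As $S^2=\ide$ on $H$, Equation (\ref{counit}) shows that $S^2=\ide$ on $H\wr_*S_N^+$. This proves (ii).

For (iii), let $L\subseteq\cO(G)$ be a finite-dimensional Hopf subalgebra. The simple $L$-comodules form a finite set of simple $\cO(G)$-comodules, closed under taking summands of tensor products. By (ii), we obtain a set of simple $H\wr_*S_N^+$-comodules with the same properties. If it contained $\omega(x)$ for a non-empty word $x$, then by Theorem \ref{fusion} it would contain the infinitely many comodules $\omega(x^r)$, $r\geq1$. Hence the only simple $L$-comodule is the trivial one. Since $L$ is cosemisimple, $L=\mC1$.
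\end{proof}

\begin{theorem}\label{noetherian}
Let $\bE=(E_3,E_2)$. Then $K=\cV(\bE,\bE)$ is a finitely generated CQG algebra containing a non-unitary isometry, and it is monoidally equivalent to a Noetherian CQG algebra.
\end{theorem}
\begin{proof}
The first statement follows from Lemmas \ref{cqg} and \ref{isometry}. By Proposition \ref{ordinary} and (C2), $K$ is monoidally equivalent to the CQG algebra of the constant tuple $(E_2,E_2)$. As an algebra, the latter is a product of two copies of
$$\cO(SU_q(2))^{\otimes2}\otimes\mC[\Gamma\times\Gamma].$$
Here, $\cO(SU_q(2))^{\otimes2}$ is a quotient of the tensor square of the algebra of quantum $2\times2$ matrices. This tensor square is an iterated Ore extension of $\mC$ with bijective twisting maps, and hence Noetherian.
\end{proof}

\subsection{Further Consequences}

\begin{corollary}\label{anyfield}
Over every field $\Bbbk$ of characteristic zero, there is a finitely generated cosemisimple Hopf algebra which is not directly finite.
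\end{corollary}
\begin{proof}
Replace $E_2$ by the rational matrix $F=\left(\begin{smallmatrix}-1&1\\0&1\end{smallmatrix}\right)$, which also satisfies $\tr(F^{-1}F^{\rT})=3$. The cogroupoid $\cB(-,-)\otimes\Bbbk\Gamma$ on the objects $E_3,F$ is obtained from the one over $\mQ$ by extension of scalars. It is connected, since this holds over $\mC$ by Theorem \ref{bichon}. Let $K_\Bbbk$ be its twisted free wreath product for the tuple $(E_3,F)$. This is a finitely generated Hopf algebra, and $K_\Bbbk=K_\mQ\otimes_\mQ\Bbbk$.

The Hopf algebra $K_\mC$ is monoidally equivalent to the CQG algebra of the tuple $(E_3,E_3)$, so it is cosemisimple. Hence $K_\mQ$ is cosemisimple. It therefore has an integral $\lambda$ with $\lambda(1)=1$, and extending $\lambda$ shows that $K_\Bbbk$ is cosemisimple.

For $A=\cB(E_3,F)$, Equation (\ref{bilinear}) gives $A^2\cong A^3$ as right $A$-modules, so $M_2(A)$ is not directly finite. As $M_2(\Bbbk)$ is a direct factor of $\Bbbk\Gamma$, the map $w_{12}$ restricts to an injective multiplicative map $M_2(A)\to K_\Bbbk$. Lemma \ref{embedding} completes the proof.
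\end{proof}

\begin{example}[A non-free Hopf module]\label{hopfmodule}
In the CQG algebra $K$ of Theorem \ref{noetherian}, we have $p_{11}=p_{22}$ and $p_{12}=p_{21}=1-p_{11}$. The element $\gamma=p_{11}-p_{12}$ is a central grouplike element of order two. The corepresentation $U$ of Equation (\ref{blocks}) has size $3+2=5$, and
$$\gamma U=DUD,\qquad D=\operatorname{diag}(1,1,1,-1,-1).$$
Letting $\gamma$ act by $D$ thus makes the comodule $\mC^5$ a relative Hopf module over the two-dimensional Hopf subalgebra $\mC\langle\gamma\rangle$. Having odd dimension, it is not free. For weakly finite Hopf algebras, such Hopf modules are always free \cite{Sk2}. That freeness can fail for a general Hopf algebra is due to Nichols and Zoeller \cite{NZ2}. The present example shows that it fails for compact quantum groups.
\end{example}

\begin{remark}
Two natural cases are not decided here. First, our Hopf algebras have $\cO(O_3^+)$ as a quotient Hopf algebra, so the quantum groups are not coamenable. We do not know whether $\cO(G)$ is weakly finite for every coamenable $G$. Second, the quantum group of Theorem \ref{main} is connected, but it acts transitively on $N$ points through the matrix $(p_{ij})$, and the proof depends on this action. It gives no information on compact quantum groups whose duals are torsion-free in the stronger sense which excludes such actions.
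\end{remark}

\end{document}
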